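\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=\rm(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\widetilde L}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\title{Sharp global well-posedness and vorticity growth for the 3D axisymmetric resistive MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inviscid resistive MHD equations in $\R^3$ for an axisymmetric velocity without swirl and an azimuthal magnetic field. First, for $s>5/2$, we find all the spaces $H^s\times H^\sigma$ in which the problem is globally well posed with no further hypothesis: the condition is $\max\{s-2,(2s+1)/4\}\le\sigma\le s+2$ with $(s,\sigma)\ne(9/2,5/2)$. Outside this range even local existence fails. Second, we treat critical Besov regularities, such as $B^{5/2}_{2,1}\times H^{3/2}$, and bounded vorticities, without requiring $b_0^\theta/r$ to be bounded. Finally, we bound $\omega^\theta/r$ uniformly in time and prove that, for regular enough data, the vorticity grows at most like $t^{4/3}$, the optimal rate for the Euler equations.
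\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the incompressible magnetohydrodynamic system with magnetic diffusion and no viscosity,
\begin{equation}\label{MHD}
\begin{cases}
\partial_tv+v\cdot\nabla v+\nabla\Pi=b\cdot\nabla b,\qquad t\in\R_+,\ x\in\R^3,\\
\partial_tb+v\cdot\nabla b-\Delta b=b\cdot\nabla v,\\
\dv v=\dv b=0 .
\end{cases}
\end{equation}
The unknowns are the velocity $v$, the magnetic field $b$ and the pressure $\Pi$. The system is locally well posed in $H^s\times H^{s-1}$ for $s>5/2$, while norm inflation occurs for $1<s<5/2$; see \cite{WYY}. To obtain large global solutions we work, as Lei \cite{Lei} did for the viscous non-resistive system, with divergence-free fields of the form
\begin{equation}\label{form}
v=v^r(t,r,z)e_r+v^z(t,r,z)e_z,\qquad b=b^\theta(t,r,z)e_\theta ,
\end{equation}
where $(e_r,e_\theta,e_z)$ is the cylindrical frame. Such pairs will be called \emph{axisymmetric}. Their vorticity is $\omega=\curl v=\omega^\theta e_\theta$, and we set
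\[
\Omega:=\omega^\theta/r,\qquad \Gamma:=b^\theta/r .
\]

We first recall the situation for the Euler equations, that is, for $b=0$. Global existence is due to Ukhovskii and Yudovich \cite{UY}, and in $H^s$, $s>5/2$, to Shirota and Yanagisawa \cite{SY}. Under the condition $\Omega_0\in L^{3,1}$, Danchin \cite{Dan} treated bounded vorticities, and Abidi, Hmidi and Keraani \cite{AHK} the critical Besov spaces. For bounded vorticities, $L^{3,1}$ cannot be enlarged to $L^{3,\nu}$, $\nu>1$ \cite{BC1}. For finite energy and compactly supported vorticity, global regularity holds in $C^{1,1/3}$ by Shao, Wei and Zhang \cite{SWZ}, and fails in $C^{1,\alpha}$ for $\alpha<1/3$; see \cite{El,Shk,SWZZ,BC2}. When $\Omega_0$ is bounded, the estimate $\|\omega(t)\|_{L^\infty}\lesssim t^{4/3}$ predicted by Childress \cite{Chi} was proved by Lim and Jeong \cite{LJ}, and without compact support in \cite{SWZ,EY}. Del Pino, Juneman, Musso and Wei \cite{DJMW} have just constructed vortex rings that attain this rate.

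For \eqref{MHD}, the closest work is that of Hassainia \cite{Ha}. She proved global well-posedness in $H^s\times H^{s-2}$, $s>5/2$, and, for finite energy data with $\Omega_0\in L^{3,1}$, in $B^{1+3/p}_{p,1}\times B^{3/p-1}_{p,1}$, $2\le p<\infty$. The case $p=\infty$ is treated there under a stronger condition on $b_0$. All these results assume
\begin{equation}\label{old}
\Gamma_0\in L^2\cap L^\infty .
\end{equation}
The bounds obtained for $\|\Omega(t)\|_{L^{3,1}}$ and $\|\omega(t)\|_{L^\infty}$ are $C_0\exp(C_0t^{5/4})$ and $C_0\exp\exp(C_0t^{5/4})$. For the viscous non-resistive system the boundedness of $\Gamma_0$ was removed in \cite{AL}, but we know of no such result without viscosity.

Our purpose is to decide when \eqref{old} can be dropped, and to bring the growth bounds down to those of the Euler equations. By a \emph{solution} we always mean a distributional solution with $v\in L^\infty_TL^2$ and $b\in L^\infty_TL^2\cap L^2_TH^1$ on bounded time intervals. Our first theorem settles the Sobolev case.

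\begin{theorem}\label{thm:sob}
Let $s>5/2$ and $\sigma\ge0$. If
\begin{equation}\label{range}
\max\Big\{s-2,\frac{2s+1}4\Big\}\le\sigma\le s+2\qquad\text{and}\qquad(s,\sigma)\ne\Big(\frac92,\frac52\Big),
\end{equation}
then every axisymmetric datum $(v_0,b_0)\in H^s\times H^\sigma$ generates a unique global solution of \eqref{MHD} in $\mathcal C(\R_+;H^s\times H^\sigma)$. If \eqref{range} fails, there is an axisymmetric datum in $H^s\times H^\sigma$ for which \eqref{MHD} has no solution in $L^\infty(0,T;H^s\times H^\sigma)$, whatever $T>0$.
\end{theorem}

The positive part comes from a more general statement, in which the integrability of $\Gamma_0$ can be traded against the regularity of $b_0$. Given a Besov space $B^s_{p,\kappa}$ for the velocity, we assume
\begin{equation}\label{H}
b_0\in L^2\cap B^{\sigma_q}_{p,n},\qquad\Gamma_0\in L^{q,m},\qquad\sigma_q:=s-2+\frac3q,
\end{equation}
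for some $q\in[3,\infty]$ and $m,n\in[1,\infty]$ such that
\begin{equation}\label{H'}
\frac1m+\frac1n\ge\frac1\kappa,\qquad m\le2\ \text{ if }q=3,\qquad m=\infty\ \text{ if }q=\infty .
\end{equation}

\begin{theorem}\label{thm:bes}
Let $p,\kappa,\nu\in[1,\infty]$. Suppose that either $s>1+3/p$, or $s=1+3/p$ and $\kappa=\nu=1$. Let $(v_0,b_0)$ be axisymmetric, with $v_0\in L^2\cap B^s_{p,\kappa}$, $\Omega_0\in L^{3,\nu}$ and $b_0$ satisfying \eqref{H}--\eqref{H'}. Then \eqref{MHD} has a global axisymmetric solution such that
\[
v\in\tL^\infty_\loc(\R_+;B^s_{p,\kappa}),\qquad
b\in L^\infty_\loc(\R_+;B^{\sigma_q}_{p,n})\cap\tL^1_\loc(\R_+;B^s_{p,\kappa}).
\]
It is unique among all solutions with $v\in L^\infty_TW^{1,\infty}$. Moreover $v\in\mathcal C(\R_+;B^s_{p,\kappa})$ if $\kappa<\infty$, and $b\in\mathcal C(\R_+;B^{\sigma_q}_{p,n})$ if $n<\infty$.
\end{theorem}

The method also reaches velocities that are not Lipschitz.

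\begin{theorem}\label{thm:yud}
Let $(v_0,b_0)$ be axisymmetric, with $v_0\in L^2$, $\omega_0\in L^2\cap L^\infty$, $\Omega_0\in L^{3,1}$, and $b_0$ satisfying \eqref{H}--\eqref{H'} for $(s,p,\kappa)=(1,\infty,1)$. Then \eqref{MHD} has a unique global solution with $\omega\in L^\infty_\loc(\R_+;L^2\cap L^\infty)$.
\end{theorem}

Our last theorem describes these solutions for large times.

\begin{theorem}\label{thm:time}
Let $(v,b)$ be given by Theorem \ref{thm:bes}, or by Theorem \ref{thm:yud} with $\nu:=1$. There is a constant $C_0$, depending on the data, with the following properties.
\begin{enumerate}
\item $\|\Omega(t)\|_{L^{3,\nu}}\le C_0$ for $t\ge0$. Also $\|\Gamma(t)\|_{L^\infty}\le C_0t^{-5/4}$ and $\|b(t)\|_{L^\infty}\le C_0t^{-3/4}$ for $t\ge1$.
\item If $\nu=1$, then $\|\omega(t)\|_{L^\infty}\le C_0e^{C_0t}$.
\item If $\Omega_0\in L^\infty$ and $\Gamma_0\in L^{6,2}+L^\infty$, then for all $t\ge0$
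\[
\|\Omega(t)\|_{L^\infty}\le C_0,\qquad\|\omega(t)\|_{L^\infty}\le C_0(1+t)^{4/3}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}~
\begin{enumerate}
\item By Theorem \ref{thm:sob}, the problem is well posed in $H^s\times H^{s-2}$ without any condition on $\Gamma_0$ if and only if $s>9/2$.
\item Theorem \ref{thm:bes} with $q=\infty$ and $n=\kappa$ contains the existence and uniqueness results of \cite{Ha}, without the condition $\Gamma_0\in L^2$. It adds the range $1\le p<2$ and the endpoint $B^1_{\infty,1}\times B^{-1}_{\infty,1}$, which is left open in \cite[Remark 1.1]{Ha}.
\item Take $q=3$, $m=n=2$ and $1\le p<3$. By \eqref{emb} and \eqref{hardy} below, Theorem \ref{thm:bes} covers every axisymmetric datum of finite energy in $B^{1+3/p}_{p,1}\times B^{3/p}_{p,2}$. In particular it covers $B^{5/2}_{2,1}\times H^{3/2}$, where $b_0$ itself may be unbounded.
\item The conditions on $\Omega_0$ match the sharp Euler thresholds recalled above. For instance, a compactly supported $\omega_0\in C^{1/3}$ has $\Omega_0\in L^{3,\infty}$.
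\item Theorem \ref{thm:time}(iii) applies to all the solutions of Theorem \ref{thm:sob} when $s>7/2$. Its exponent is the one attained for $b=0$ in \cite{DJMW}.
\item Well-posedness means here existence, uniqueness and persistence of regularity. We do not study the continuity of the flow map in the top norm.
\end{enumerate}
\end{remark}

Let us outline the proofs. The quantities $\Omega$ and $\Gamma$ solve
\begin{equation}\label{OG}
\partial_t\Omega+v\cdot\nabla\Omega=-\partial_z\Gamma^2,\qquad
\partial_t\Gamma+v\cdot\nabla\Gamma-\cL\Gamma=0,\qquad\cL:=\Delta+\frac2r\partial_r .
\end{equation}
In \cite{Ha} one factor of $\Gamma^2$ is controlled by the maximum principle. We use instead Nash's smoothing estimate \cite{Nash}, which does not depend on the drift. For small times it replaces the boundedness of $\Gamma_0$. For large times, together with the energy law and $|\Gamma|\le|\nabla b|$, it makes $\Gamma$ decay. A sublinear inequality then shows that $\partial_z\Gamma^2$ belongs to $L^1(\R_+;L^{3,1})$. The necessity of \eqref{range} comes from a bilinear estimate in $\R^5$, where $\cL$ is the Laplacian.

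Several ingredients are borrowed. The five-dimensional lift is classical, see e.g.\ \cite{KNSS}. The velocity bounds of Proposition \ref{prop:vel} are variants of those in \cite{SY,Dan,LJ,SWZ}. The Lipschitz bound follows the method of \cite{Vi,AHK}, and Proposition \ref{prop:prod} is a frequency-localized form of the product law of \cite{Ha}.

Section 2 collects the tools, Section 3 deals with axisymmetric flows, and Section 4 contains the a priori estimates. Theorems \ref{thm:bes}--\ref{thm:time} are proved in Section 5 and Theorem \ref{thm:sob} in Section 6. Two estimates for azimuthal fields are proved in the appendix.

\section{Tools and function spaces}

We write $\|\cdot\|_a$ and $\|\cdot\|_{q,m}$ for the norms of $L^a(\R^3)$ and $L^{q,m}(\R^3)$, with $L^{\infty,\infty}=L^\infty$. The constants $C$ and $c$ depend only on the exponents.

\subsection*{Besov spaces}
The facts in this subsection can be found in \cite[Chapters 2, 3 and 7]{BCD}. Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks, with radial symbols supported in $\{|\xi|\le4/3\}$ for $j=-1$ and in $\{3/4\le2^{-j}|\xi|\le8/3\}$ for $j\ge0$. We set $S_j=\sum_{k<j}\Delta_k$ and
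\[
\|f\|_{B^\rho_{p,\kappa}}=\big\|(2^{j\rho}\|\Delta_jf\|_p)_j\big\|_{\ell^\kappa},\qquad
\|f\|_{\tL^a_TB^\rho_{p,\kappa}}=\big\|(2^{j\rho}\|\Delta_jf\|_{L^a_TL^p})_j\big\|_{\ell^\kappa}.
\]
The heat flow satisfies
\begin{align}
\|\Delta_je^{t\Delta}f\|_p&\le Ce^{-ct4^j}\|\Delta_jf\|_p&&(0\le t\le1,\ j\ge-1),\label{heat1}\\
\|e^{t\Delta}f\|_{B^{\rho+\delta}_{p,\kappa}}&\le C(1+t^{-\delta/2})\|f\|_{B^\rho_{p,\kappa}}&&(t>0,\ \delta\ge0),\label{heat2}
\end{align}
and $F\mapsto\int_0^te^{(t-\tau)\Delta}F\,d\tau$ maps $\tL^\infty_TH^\rho$ into $\tL^\infty_TH^{\rho+2}$. For $\rho>0$,
\begin{equation}\label{tame}
\|fg\|_{B^\rho_{p,\kappa}}\le C\big(\|f\|_\infty\|g\|_{B^\rho_{p,\kappa}}+\|g\|_\infty\|f\|_{B^\rho_{p,\kappa}}\big).
\end{equation}
The spaces $B^\rho_{p,\kappa}$ and $\tL^\infty_TB^\rho_{p,\kappa}$ are algebras for $\rho>3/p$.

Let $v$ be divergence free and let $\mathbb P$ be the Leray projector. Then
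\begin{equation}\label{BS}
\|v\|_{B^1_{\infty,\kappa}}\le C\big(\|v\|_2+\|\omega\|_{B^0_{\infty,\kappa}}\big).
\end{equation}
The usual commutator and pressure estimates give, for $s>0$,
\begin{equation}\label{comm}
\Big\|\big(2^{js}\|v\cdot\nabla\Delta_jv-\Delta_j\mathbb P(v\cdot\nabla v)\|_p\big)_{j\ge0}\Big\|_{\ell^\kappa}\le C\|v\|_{W^{1,\infty}}\|v\|_{B^s_{p,\kappa}}.
\end{equation}
Finally, if $\partial_tf+v\cdot\nabla f=g$ and $B=B^{-1/2}_{\infty,\infty}$, then
\begin{equation}\label{transp}
\|f(t)\|_B\le\|f(0)\|_B+\int_0^t\big(\|g\|_B+C\|\nabla v\|_\infty\|f\|_B\big)d\tau .
\end{equation}

\subsection*{Lorentz spaces and interpolation}
Lorentz spaces are real interpolation spaces between Lebesgue spaces \cite{BL}. We shall use the inequalities
\begin{equation}\label{lor}
\|fg\|_{3,1}\le C\|f\|_{6,2}\|g\|_{6,2},\quad
\|f\|_{6,2}\le C\|f\|_2^{1/3}\|f\|_\infty^{2/3},\quad
\|f\|_{3,1}\le C\|f\|_2^{1/2}\|f\|_6^{1/2},
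\end{equation}
and the embedding
\begin{equation}\label{emb}
B^{3/p-3/q}_{p,m}\hookrightarrow L^{q,m}\qquad(1\le p<q<\infty).
\end{equation}

\subsection*{Smooth solutions}
By the classical energy method (see \cite{Ma}; the resistive term has the good sign), data in $H^\infty=\bigcap_kH^k$ generate a unique maximal solution in $\mathcal C([0,T^*);H^\infty)$, and
\begin{equation}\label{cont}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\big(\|\nabla v\|_\infty+\|\nabla b\|_\infty\big)dt=\infty .
\end{equation}
Uniqueness and the symmetries of \eqref{MHD} show that \eqref{form} is preserved. The terms $\mathbb P\dv(b\otimes b-v\otimes v)$ and $b\cdot\nabla v-v\cdot\nabla b$ are continuous in time with values in every $B^k_{1,1}$. Hence, if the data also lie in $\bigcap_kB^k_{p,1}$, so does the solution, continuously in time.

\section{Axisymmetric flows}

Let $x^\perp=(-x_2,x_1,0)=re_\theta$, so that $b=\Gamma x^\perp$ and $\omega=\Omega x^\perp$. For axisymmetric pairs,
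\begin{equation}\label{alg}
b\cdot\nabla v=\Gamma\,e_z\times v,\qquad\curl(b\cdot\nabla b)=-\partial_z(\Gamma b).
\end{equation}
The vorticity therefore solves
\begin{equation}\label{vort}
\partial_t\omega+v\cdot\nabla\omega=\frac{v^r}r\,\omega-\partial_z(\Gamma b).
\end{equation}
We also regard a function $f(r,z)$ as a function of $(y,z)\in\R^4\times\R$, with $r=|y|$. Then $\cL$ is the Laplacian of $\R^5$. We denote by $\Delta_j^*$ and $S_j^*$ the Littlewood--Paley operators of $\R^5$. Norms refer to $\R^3$ unless $\R^5$ is displayed.

\begin{lemma}\label{lem:lift}
Let $f=f(r,z)$.
\begin{enumerate}
\item One has $\Delta_j(fx^\perp)=(\Delta_j^*f)x^\perp$ and $e^{t\Delta}(fx^\perp)=(e^{t\cL}f)x^\perp$. Moreover $\sqrt\pi\,\|fx^\perp\|_{H^a}=\|f\|_{H^a(\R^5)}$.
\item Convolution in $\R^5$ with a radial function $k$ acts on $L^a(\R^3)$, $1\le a\le\infty$, with norm at most $\|k\|_{L^1(\R^5)}$.
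\item For $a\ge0$,
\begin{equation}\label{hardy}
|f|\le|\nabla(fx^\perp)|,\qquad r|\nabla f|\le2|\nabla(fx^\perp)|,\qquad\|f\|_{H^a}\le C\|fx^\perp\|_{H^{a+1}}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f\mapsto\sqrt\pi fx^\perp$ is an isometry from the functions $f(|y|,z)$ of $L^2(\R^5)$ onto the azimuthal axisymmetric fields of $L^2(\R^3)$, and $\Delta(fx^\perp)=(\cL f)x^\perp$. So it intertwines the heat semigroups, hence all radial Fourier multipliers. This is (i).

On functions of $(r,z)$, the measure $dx$ is a multiple of $|y|^{-2}dy\,dz$. This weight is superharmonic, so $|k|*|y|^{-2}\le\|k\|_{L^1(\R^5)}|y|^{-2}$. This gives (ii) for $a=1$. The case $a=\infty$ is clear, and we interpolate.

The pointwise bounds in (iii) follow from $|\nabla(fx^\perp)|^2=|\nabla(rf)|^2+f^2$. Let $h=r^{-1}\partial_r(r^2f)$ be the vertical component of $\curl(fx^\perp)$. Then $f(r,z)=\int_0^1\lambda h(\lambda r,z)\,d\lambda$, and $\|h(\lambda\cdot,\cdot)\|_{H^a}\le\lambda^{-1}\|h\|_{H^a}$ for $\lambda\le1$.
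\end{proof}

For a smooth velocity $v$ as in \eqref{form}, bounded with all its derivatives, let $P(t,\tau)$ be the solution operator of $\partial_tf+v\cdot\nabla f-\cL f=0$.

\begin{proposition}\label{prop:P}
The following statements hold with constants independent of $v$.
\begin{enumerate}
\item $P(t,\tau)$ is a contraction on $L^a$ for $2\le a\le\infty$, and $\|P(t,\tau)f\|_\infty\le C(t-\tau)^{-3/4}\|f\|_2$. The same holds, without symmetry, when $\cL$ is replaced by $\Delta$.
\item For $2<q<\infty$ and $1\le m\le\infty$,
\begin{gather}
\Big\|t^{\frac3{2q}}\|P(t,0)f\|_\infty\Big\|_{L^m(\R_+,dt/t)}\le C\|f\|_{q,m},\label{P1}\\
\int_0^\infty t^{-1/2}\|P(t,0)f\|_{6,2}^2\,dt\le C\|f\|_{3,2}^2 .\label{P2}
\end{gather}
\item There is $c_1>0$ such that, if $(t-\tau)\sup_{[\tau,t]}\|v\|_\infty^2\le c_1$, then
\[
\|\nabla P(t,\tau)f\|_X\le C(t-\tau)^{-1/2}\|f\|_X\qquad\text{for }X=L^2,\ L^{6,2},\ L^\infty .
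\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $f(t)$ be a solution and $2\le a<\infty$. Since $\int\frac2r\partial_r|f|^a\,dx=-4\pi\int_\R|f(0,z)|^adz\le0$, we have
\begin{equation}\label{La}
\frac d{dt}\|f\|_a^a+2\big\|\nabla|f|^{a/2}\big\|_2^2\le0 .
\end{equation}
This and the maximum principle give the contraction property. For $a\ge4$, apply Nash's inequality $\|g\|_2^{10/3}\le C\|\nabla g\|_2^2\|g\|_1^{4/3}$ to $g=|f|^{a/2}$. Integrating \eqref{La} we find $\|f(t+h)\|_a\le(C/h)^{3/(2a)}\|f(t)\|_{a/2}$. We iterate with $a=2^k$ and $h=2^{1-k}(t-\tau)$, $k\ge2$. The proof for $\Delta$ is identical.

(ii) In terms of Peetre's $K$-functional, (i) and \eqref{lor} give
\begin{align*}
\|P(t,0)f\|_\infty&\le Ct^{-3/4}K(t^{3/4},f;L^2,L^\infty),\\
\|P(t,0)f\|_{6,2}&\le Ct^{-1/2}K(t^{1/2},f;L^2,L^{6,2}).
\end{align*}
It remains to use $L^{q,m}=(L^2,L^\infty)_{1-2/q,m}$ and $L^{3,2}=(L^2,L^{6,2})_{1/2,2}$.

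(iii) Take $\tau=0$. By Lemma \ref{lem:lift}(ii) and interpolation, $\nabla e^{t\cL}$ has norm at most $Ct^{-1/2}$ on $X$. For smooth data, Duhamel's formula shows that $N=\sup_{t'\le t}\sqrt{t'}\,\|\nabla f(t')\|_X$ satisfies $N\le C\|f(0)\|_X+C\sqrt{c_1}\,N$. We choose $c_1$ small, and the general case follows by approximation.
\end{proof}

\begin{proposition}\label{prop:vel}
Let $v\in H^\infty$ be as in \eqref{form} and let $0<\alpha<1$. Then
\begin{gather}
\|v\|_\infty\le C\|v\|_2^{2/5}\|\omega\|_\infty^{3/5},\qquad|v(x)|\le C\|v\|_2+C(1+r)\|\Omega\|_{3,\infty},\label{v1}\\
|v(x)|\le C(1+\|v\|_2)(1+\|\Omega\|_\infty)^{1/2}r^{1/4}\qquad\text{for }r\ge1,\label{v2}\\
\|v^r/r\|_\infty\le C\|v\|_2+C\|\Omega\|_{3,1},\label{v3}\\
\|v^r/r\|_\infty\le C\|v\|_2+C(1+\|\Omega\|_{3,\infty})\log\big(e+\|r^{-\alpha}\omega\|_\infty\big).\label{v4}
\end{gather}
\end{proposition}

\begin{proof}
Write $B_\ell=B(x,\ell)$. We use $-\Delta v=\curl\omega$ and cut off the Newtonian kernel at distance $\ell$. This yields
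\begin{equation}\label{locBS}
|v(x)|\le C\ell^{-3/2}\|v\|_{L^2(B_\ell)}+C\int_{B_\ell}\frac{|\omega(x')|}{|x-x'|^2}\,dx'.
\end{equation}
Optimizing in $\ell$ gives the first part of \eqref{v1}.

For $\lambda\le r/2$, let $\mathcal T_\lambda$ be the solid torus obtained by rotating $B_\lambda$ about the axis. Its volume is $2\pi^2r\lambda^2$, and
\begin{equation}\label{torus}
\int_{B_\lambda}h\le C\frac\lambda r\int_{\mathcal T_\lambda}h\qquad\text{for every }h=h(r,z)\ge0 .
\end{equation}
Consequently $\lambda^{-2}\int_{B_\lambda}|\omega|\le C\lambda^{1/3}r^{2/3}\|\Omega\|_{3,\infty}$ for $\lambda\le r/2$. For $\lambda>r/2$ we have $|\omega|\le3\lambda|\Omega|$ on $B_\lambda$, so the same quantity is at most $C\lambda\|\Omega\|_{3,\infty}$. We sum over dyadic $\lambda\le1$ and take $\ell=1$ in \eqref{locBS}, which completes \eqref{v1}.

For $\ell\le r/2$, \eqref{locBS} and \eqref{torus} give $|v(x)|\le C\ell^{-1}r^{-1/2}\|v\|_2+C\ell r\|\Omega\|_\infty$. The choice $\ell=\frac12(1+\|\Omega\|_\infty)^{-1/2}r^{-3/4}$ proves \eqref{v2}.

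The function $u=v^r/r$ satisfies $\cL u=\partial_z\Omega$ and $\|u\|_{L^2(\R^5)}\le C\|v\|_2$. Hence $u=e^\cL u-\int_0^1\partial_ze^{t\cL}\Omega\,dt$, and
\[
\|u\|_\infty\le C\|v\|_2+C\int_0^1t^{1/2}\|e^{t\cL}\Omega\|_\infty\frac{dt}t .
\]
Now \eqref{v3} follows from \eqref{P1} with zero drift and $(q,m)=(3,1)$. For \eqref{v4} we use \eqref{P1} with $(q,m)=(3,\infty)$ and $\|e^{t\cL}|y|^{\alpha-1}\|_\infty\le Ct^{(\alpha-1)/2}$, which give
\[
t^{1/2}\|e^{t\cL}\Omega\|_\infty\le C\min\big\{\|\Omega\|_{3,\infty},\,t^{\alpha/2}\|r^{-\alpha}\omega\|_\infty\big\}.\qedhere
\]
\end{proof}

\section{A priori estimates}

In this section $(v,b)$ is a smooth axisymmetric solution on $[0,T^*)$, with data in $H^\infty\cap\bigcap_kB^k_{p,1}$. The data satisfy the hypotheses of Theorem \ref{thm:bes} or of Theorem \ref{thm:yud}; in the second case $(s,p,\kappa,\nu)=(1,\infty,1,1)$. In all cases $B^s_{p,\kappa}\hookrightarrow B^1_{\infty,1}\hookrightarrow W^{1,\infty}$. The letter $C_0$ denotes constants that depend only on the exponents and on an upper bound for the norms appearing in these hypotheses. We set $E=\|(v_0,b_0)\|_2$.

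We begin with estimates that involve only the energy.

\begin{proposition}\label{prop:en}
For $0<t<T^*$ we have $\|(v,b)(t)\|_2^2+2\int_0^t\|\nabla b\|_2^2\,d\tau=E^2$, and
\begin{gather}
\|\Gamma(t)\|_2^2+\int_t^{T^*}\|\nabla\Gamma\|_2^2\,d\tau\le E^2t^{-1},\label{dec1}\\
\|\Gamma(t)\|_\infty\le CEt^{-5/4},\qquad\|b(t)\|_\infty\le CEt^{-3/4}+CE^2t^{-1}.\label{dec2}
\end{gather}
\end{proposition}

\begin{proof}
The energy identity is standard. Since $\|\Gamma\|_2$ is non-increasing and $|\Gamma|\le|\nabla b|$, it gives $t\|\Gamma(t)\|_2^2\le E^2/2$. Then \eqref{dec1} follows from \eqref{La} with $a=2$. The bound on $\|\Gamma(t)\|_\infty$ is Proposition \ref{prop:P}(i) on $[t/2,t]$. By \eqref{alg}, $\|b\cdot\nabla v\|_2\le E\|\Gamma\|_\infty$. Duhamel's formula for $\partial_t+v\cdot\nabla-\Delta$ therefore gives
\[
\|b(t)\|_\infty\le CEt^{-3/4}+CE^2\int_{t/2}^t(t-\tau)^{-3/4}\tau^{-5/4}d\tau .\qedhere
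\]
\end{proof}

We now introduce
\begin{equation}\label{w}
F=b\cdot\nabla v-v\cdot\nabla b,\qquad w(t)=b(t)-e^{t\Delta}b_0=\int_0^te^{(t-\tau)\Delta}F(\tau)\,d\tau .
\end{equation}
The components of $F$ are sums of first derivatives of products $v^ib^k$. The flow of $v$ preserves volume, so \eqref{OG} gives
\begin{equation}\label{J}
\|\Omega(t)\|_{3,\nu}\le C\big(\|\Omega_0\|_{3,\nu}+J(t)\big),\qquad J(t):=\int_0^t\|\partial_z\Gamma^2\|_{3,1}\,d\tau .
\end{equation}
For $j\ge0$, \eqref{alg} implies $\|\Delta_j\mathbb P(b\cdot\nabla b)\|_p\le C\|\Delta_j(\Gamma b)\|_p$. The kernel of $\Delta_{-1}\mathbb P\dv$ lies in $L^1\cap L^\infty$, so $\|\partial_t\Delta_{-1}v\|_p\le CE^2$. Localizing the velocity equation in frequency and using \eqref{comm}, we obtain
\begin{equation}\label{vB}
\|v\|_{\tL^\infty_tB^s_{p,\kappa}}\le C\Big(\|v_0\|_{B^s_{p,\kappa}}+tE^2+\int_0^t\|v\|_{W^{1,\infty}}\|v\|_{B^s_{p,\kappa}}d\tau+\|\Gamma b\|_{\tL^1_tB^s_{p,\kappa}}\Big).
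\end{equation}
Set $Z(t)=\|v\|_{\tL^\infty_tB^s_{p,\kappa}}$ in the case of Theorem \ref{thm:bes}, and $Z(t)=E+\|\omega\|_{L^\infty_tL^\infty}$ in the case of Theorem \ref{thm:yud}. The next proposition is where \eqref{H} takes the place of \eqref{old}.

\begin{proposition}\label{prop:short}
There is $T_0\in(0,1]$, with $T_0^{-1}\le C_0$, such that $T^*>T_0$, $T_0\|v\|^2_{L^\infty_{T_0}L^\infty}\le c_1$ and
\[
Z(T_0)+J(T_0)+\|b\|_{\tL^1_{T_0}B^s_{p,\kappa}}+\|w\|_{L^\infty_{T_0}B^{\sigma_q+1/2}_{p,\infty}}+\|b(T_0)\|_{B^{s+1/4}_{p,\infty}}\le C_0 .
\]
\end{proposition}

\begin{proof}
Let $\rho=s-1/2>3/p$. In both cases $\|v\|_\infty+\|v\|_{B^\rho_{p,\infty}}\le CZ$. We consider times $t<\min\{1,T^*\}$ such that
\begin{equation}\label{boot}
tZ(t)^2\le c_2,
\end{equation}
where $c_2$ is a small constant. In particular Proposition \ref{prop:P}(iii) applies on $[0,t]$.

\emph{Step 1: the magnetic field.} Let $\beta=\frac34-\frac3{2q}\in[\frac14,\frac34]$, so that $\rho=\sigma_q+2\beta$. Let $Y=\sup_{\tau\le t}\tau^\beta\|b(\tau)\|_{B^\rho_{p,\infty}}$. Since $B^\rho_{p,\infty}$ is an algebra, \eqref{heat2} gives, for $-1\le\delta<1$ and $\tau\le t$,
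\[
\|w(\tau)\|_{B^{\rho+\delta}_{p,\infty}}\le CZ(t)Y\int_0^\tau(\tau-\tau')^{-\frac{1+\delta}2}\tau'^{-\beta}d\tau'\le CZ(t)Y\tau^{\frac{1-\delta}2-\beta}.
\]
Taking $\delta=0$ we get $Y\le C_0+C\sqrt{c_2}\,Y$, hence $Y\le C_0$. The choices $\delta=\frac34$ and $\delta=\frac12-2\beta$ then give
\begin{equation}\label{wb}
\|w(\tau)\|_{B^{s+1/4}_{p,\infty}}\le C_0Z(t)\tau^{\frac18-\beta},\qquad\|w(\tau)\|_{B^{\sigma_q+1/2}_{p,\infty}}\le C_0Z(t)\tau^{\frac14}.
\end{equation}
By \eqref{H'} we have $B^{\sigma_q}_{p,n}\hookrightarrow B^{s-2}_{p,\kappa}$. So \eqref{heat1} and \eqref{wb} imply
\begin{equation}\label{bL1}
\|b\|_{\tL^1_tB^s_{p,\kappa}}\le C_0(1+Z(t)).
\end{equation}

\emph{Step 2: the Lorentz force.} Let $\gamma(\tau)=\tau^{3/(2q)}\|\Gamma(\tau)\|_\infty$. By \eqref{P1}, or by the maximum principle if $q=\infty$, the function $\gamma$ is bounded by $C_0$ in $L^m(d\tau/\tau)$ and in $L^\infty$. Since $s>0$, Proposition \ref{prop:prod} gives
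\[
\|\Gamma b\|_{\tL^1_tB^s_{p,\kappa}}\le C\Big\|\Big(2^{ks}\int_0^t\tau^{-\frac3{2q}}\gamma(\tau)\|\Delta_kb(\tau)\|_p\,d\tau\Big)_k\Big\|_{\ell^\kappa}.
\]
We split $b=e^{\tau\Delta}b_0+w$. By \eqref{heat1}, the first part contributes to the $k$-th term at most $C\gamma_k2^{k\sigma_q}\|\Delta_kb_0\|_p$, where
\[
\gamma_k=\int_0^t(\tau4^k)^{1-\frac3{2q}}e^{-c\tau4^k}\gamma(\tau)\frac{d\tau}\tau .
\]
Schur's test gives $\|(\gamma_k)\|_{\ell^m}\le C_0$. As $1/m+1/n\ge1/\kappa$, the $\ell^\kappa$ norm of this contribution is at most $C_0$. By \eqref{wb}, the contribution of $w$ is at most $C_0Z(t)\int_0^t\tau^{-5/8}d\tau$. Thus
\begin{equation}\label{force}
\|\Gamma b\|_{\tL^1_tB^s_{p,\kappa}}\le C_0\big(1+t^{3/8}Z(t)\big).
\end{equation}

\emph{Step 3: the bound on $J$.} By \eqref{lor} and Proposition \ref{prop:P},
\[
\|\partial_z\Gamma^2(\tau)\|_{3,1}\le C\|\Gamma(\tau)\|_{6,2}\|\nabla\Gamma(\tau)\|_{6,2}\le C\tau^{-1/2}\|\Gamma(\tau/2)\|_{6,2}^2 .
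\]
Write $\Gamma_0=f+g$, where $f$ is the restriction of $\Gamma_0$ to the set $\{|\Gamma_0|>\|\Gamma_0\|_{q,m}\}$. This set has measure at most $C$. Since $q>3$, or $q=3$ and $m\le2$, we have
\[
\|f\|_{3,2}+\|f\|_2+\|g\|_\infty\le C_0 .
\]
The contribution of $P(\tau,0)f$ to $J(t)$ is controlled by \eqref{P2}. For the other part, $\|P(\tau,0)g\|_\infty\le C_0$, and by \eqref{dec1}
\[
\|P(\tau,0)g\|_2\le\|\Gamma(\tau)\|_2+\|f\|_2\le C_0\tau^{-1/2}.
\]
Hence $\|P(\tau,0)g\|_{6,2}\le C_0\tau^{-1/6}$ by \eqref{lor}. Since $\tau^{-5/6}$ is integrable near zero, $J(t)\le C_0$.

\emph{Step 4: conclusion.} We claim that
\begin{equation}\label{close}
Z(t)\le C_0\big(1+t^{3/8}Z(t)\big).
\end{equation}
In the case of Theorem \ref{thm:bes}, this follows from \eqref{vB}, \eqref{boot} and \eqref{force}. In the case of Theorem \ref{thm:yud}, Step 3, \eqref{J} and \eqref{v3} give $\|v^r/r\|_\infty\le C_0$. We then apply the maximum principle to \eqref{vort} and use \eqref{force}.

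With the constant $C_0$ of \eqref{close}, choose $T_0<1$ such that $C_0T_0^{3/8}\le1/2$ and $4C_0^2T_0<c_2$. By continuity, \eqref{boot} and $Z(t)\le2C_0$ hold for all $t<\min\{T_0,T^*\}$, and likewise at $t=T_0$ if $T^*>T_0$. Now \eqref{bL1} bounds $\nabla b$ in $L^1_tL^\infty$. The velocity $v$ is Lipschitz uniformly on this interval: in the case of Theorem \ref{thm:bes} because $Z$ is bounded, and in the other case by \eqref{force} and Proposition \ref{prop:vishik} combined with \eqref{BS} and Gronwall's lemma, with a bound that may depend on the smooth data. So \eqref{cont} gives $T^*>T_0$. The remaining bounds follow from \eqref{wb} and \eqref{heat2}.
\end{proof}

From now on, negative powers of $T_0$ are absorbed into $C_0$. We next show that the total change of $\Omega$ along the flow is finite.

\begin{proposition}\label{prop:unif}
For all $t<T^*$ we have $J(t)+\|\Omega(t)\|_{3,\nu}\le C_0$.
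\end{proposition}

\begin{proof}
Fix $T\in(T_0,T^*)$ and let $K=1+J(T)$. By \eqref{J} and \eqref{v1}, $|v|\le C_0K(1+r)$ on $[0,T]$. Then \eqref{hardy} gives $|v\cdot\nabla\Gamma|\le C_0K(|\nabla\Gamma|+|\nabla b|)$. By Proposition \ref{prop:en},
\[
\int_{T_0/2}^T\|v\cdot\nabla\Gamma\|_2^2\,dt\le C_0K^2 .
\]
We multiply the equation for $\Gamma$ by $-\Delta\Gamma$. The singular term has the good sign, because
\[
\int\frac2r\partial_r\Gamma\,\Delta\Gamma\,dx=2\Big\|\frac{\partial_r\Gamma}r\Big\|_2^2+2\pi\int_\R|\partial_z\Gamma(0,z)|^2dz\ge0 .
\]
Hence $\frac d{dt}\|\nabla\Gamma\|_2^2+\|\Delta\Gamma\|_2^2\le\|v\cdot\nabla\Gamma\|_2^2$. By \eqref{dec1}, there is a time in $[T_0/2,T_0]$ at which $\|\nabla\Gamma\|_2\le C_0$. Integrating from that time, we get $\int_{T_0}^T\|\Delta\Gamma\|_2^2\,dt\le C_0K^2$. Now \eqref{lor}, the Sobolev inequality and Proposition \ref{prop:en} yield
\begin{align*}
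J(T)-J(T_0)&\le C\int_{T_0}^T\|\Gamma\|_\infty\|\nabla\Gamma\|_2^{1/2}\|\Delta\Gamma\|_2^{1/2}dt\\
&\le C_0\Big(\int_{T_0}^\infty t^{-5/2}dt\Big)^{\frac12}\Big(\int_{T_0}^T\|\nabla\Gamma\|_2^2\,dt\Big)^{\frac14}\Big(\int_{T_0}^T\|\Delta\Gamma\|_2^2\,dt\Big)^{\frac14}\le C_0K^{1/2}.
\end{align*}
Thus $K\le C_0+C_0K^{1/2}$, with $C_0$ independent of $T$. So $K\le C_0$, and we conclude by \eqref{J}.
\end{proof}

\begin{proposition}\label{prop:om}
Let $M(t)=1+\|\omega\|_{L^\infty_tL^\infty}$. The following bounds hold for $T_0\le t<T^*$.
\begin{enumerate}
\item If $\nu=1$, then $\|v^r/r\|_\infty\le C_0$ and $M(t)\le C_0e^{C_0t}$.
\item If $s>1+3/p$, then $\|v^r/r\|_\infty+\log M(t)\le C_0e^{C_0t}$.
\item If $C_0$ is also allowed to depend on $\|\Omega_0\|_\infty$ and $\|\Gamma_0\|_{L^{6,2}+L^\infty}$, then $\|\Omega\|_{L^\infty_tL^\infty}\le C_0$ and $M(t)\le C_0(1+t)^{4/3}$.
\end{enumerate}
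\end{proposition}

\begin{proof}
By \eqref{v1}, $\|v\|_{L^\infty_tL^\infty}\le C_0M(t)^{3/5}$. We apply Proposition \ref{prop:P}(iii) on an interval $[t-h,t]$ with $h\le T_0/2$ and $h^{-1/2}\le C_0M(t)^{3/5}$. With \eqref{dec2} this gives $\|\nabla\Gamma(t)\|_\infty\le C_0t^{-5/4}M(t)^{3/5}$. Using \eqref{dec2} again, we get
\begin{equation}\label{src}
\|\partial_z\Gamma^2(t)\|_\infty\le C_0t^{-5/2}M(t)^{3/5},\qquad\|r\,\partial_z\Gamma^2(t)\|_\infty\le C_0t^{-2}M(t)^{3/5}.
\end{equation}
We shall also use, for $0<\mu\le1$, the equation
\begin{equation}\label{rmu}
(\partial_t+v\cdot\nabla)(r^\mu\Omega)=\mu\frac{v^r}r\,r^\mu\Omega-r^\mu\partial_z\Gamma^2 .
\end{equation}

(i) The first bound follows from \eqref{v3} and Proposition \ref{prop:unif}. Then \eqref{rmu} with $\mu=1$ gives $M(t)\le C_0+C_0\int_{T_0}^tM\,d\tau$.

(ii) Fix $0<\alpha<\min\{1,s-1-3/p\}$, and let $N(t)=e+M(t)+\|r^{-\alpha}\omega\|_{L^\infty_tL^\infty}$. On $[0,T_0]$ the vorticity is bounded in $C^\alpha$ and vanishes on the axis, so $N(T_0)\le C_0$. By \eqref{v4} and Proposition \ref{prop:unif}, $\|v^r/r\|_\infty\le C_0\log N$. Using \eqref{rmu} with $\mu=1$ and $\mu=1-\alpha$, and \eqref{src}, we get $N(t)\le C_0+C_0\int_{T_0}^tN\log N\,d\tau$. Hence $\log N(t)\le C_0e^{C_0t}$.

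(iii) Let $W(t)=1+\|\Omega\|_{L^\infty_tL^\infty}$. By Proposition \ref{prop:P}(iii) and \eqref{P1} with $(q,m)=(6,2)$,
\[
W(T_0)\le C_0+C\int_0^{T_0}\tau^{-1/2}\|\Gamma(\tau/2)\|_\infty^2\,d\tau\le C_0 .
\]
Fix $t\ge T_0$, and let $R(\tau)$ be the distance to the axis of a fluid particle. By \eqref{v2}, the oscillation of $\max\{R,1\}^{3/4}$ on $[T_0,t]$ is at most $L:=C_0(1+t)W(t)^{1/2}$, and we may assume $L\ge1$. We distinguish two cases.

If $R(t)^{3/4}\le3L$, then at this particle $|\omega(t)|\le R(t)W(t)\le C_0(1+t)^{4/3}W(t)^{5/3}$.

If $R(t)^{3/4}>3L$, then $R(t)\le2R(\tau)$ for all $\tau\in[T_0,t]$. We integrate the equation for $\Omega$ along the trajectory and multiply by $R(t)$. By \eqref{src},
\[
|\omega(t)|\le2\|\omega(T_0)\|_\infty+2\int_{T_0}^t\|r\,\partial_z\Gamma^2\|_\infty\,d\tau\le C_0M(t)^{3/5}.
\]

Both bounds are non-decreasing in $t$, so $M\le C_0(1+t)^{4/3}W^{5/3}+C_0M^{3/5}$. It follows that
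\begin{equation}\label{MW}
M(t)\le C_0(1+t)^{4/3}W(t)^{5/3}.
\end{equation}
Inserting this into the first bound of \eqref{src} leads to the linear inequality
\[
W(t)\le C_0+C_0\int_{T_0}^t\tau^{-5/2}(1+\tau)^{4/5}W(\tau)\,d\tau .
\]
The weight is integrable on $[T_0,\infty)$. Gronwall's lemma gives $W\le C_0$, and \eqref{MW} ends the proof.
\end{proof}

\section{Besov regularities and bounded vorticity}

\subsection{Lipschitz bound of the velocity}

We keep the setting of Section 4, and write $C_T$ for constants depending on $C_0$ and $T$.

\begin{proposition}\label{prop:lip}
We have $T^*=\infty$, and for every $T>0$
\[
Z(T)+\|b\|_{\tL^1_TB^s_{p,\kappa}}+\|w\|_{L^\infty_TB^{\sigma_q+1/2}_{p,\infty}}\le C_T .
\]
In the case of Theorem \ref{thm:yud} we also have $\|\omega\|_{L^\infty_TL^2}\le C_T$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:short} it suffices to consider $T_0\le t<\min\{T,T^*\}$. For such $t$, Propositions \ref{prop:en} and \ref{prop:om} give
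\[
\|v\|_\infty+\|\omega\|_\infty+\|v^r/r\|_\infty+\|b\|_\infty+\|\Gamma\|_\infty\le C_T .
\]
Let $(s',p')$ be either $(1,\infty)$ or $(s,p)$, and let $y(t)=\|b(t)\|_{B^{s'+1/4}_{p',\infty}}$. Then $y(T_0)\le C_0$. We use Duhamel's formula from time $T_0$, together with \eqref{heat2} and with \eqref{tame} in $B^{s'-1/2}_{p',\infty}$:
\[
y(t)\le C_0+C_T\int_{T_0}^t(t-\tau)^{-7/8}\big(y(\tau)+\|v(\tau)\|_{B^{s'}_{p',\infty}}\big)d\tau .
\]
The singular Gronwall lemma yields
\begin{equation}\label{y}
\|b(t)\|_{B^{s'+1/4}_{p',\infty}}\le C_T\big(1+\|v\|_{L^\infty_tB^{s'}_{p',\infty}}\big).
\end{equation}

Take first $(s',p')=(1,\infty)$. By \eqref{BS}, $b$ is bounded in $B^{5/4}_{\infty,\infty}$. So $\|\partial_z(\Gamma b)\|_{B^0_{\infty,1}}\le C_T$ by Proposition \ref{prop:prod}. We apply Proposition \ref{prop:vishik} and Duhamel's formula to \eqref{vort}, and use \eqref{BS}:
\[
\|v(t)\|_{W^{1,\infty}}\le C_T\big(1+\|\omega(T_0)\|_{B^0_{\infty,1}}\big)\Big(1+\int_{T_0}^t\|v\|_{W^{1,\infty}}d\tau\Big).
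\]
By Gronwall's lemma and \eqref{cont}, $T^*=\infty$.

In the case of Theorem \ref{thm:bes} we have $\|\omega(T_0)\|_{B^0_{\infty,1}}\le C_0$, so $\|v\|_{W^{1,\infty}}\le C_T$. Take now $(s',p')=(s,p)$. Then \eqref{vB}, \eqref{force}, \eqref{y} and Proposition \ref{prop:prod} give $Z(t)\le C_T+C_T\int_{T_0}^tZ\,d\tau$. Hence $Z(T)\le C_T$. In the case of Theorem \ref{thm:yud}, this bound is already known. In both cases the bounds on $b$ and $w$ follow from \eqref{y}, since $\sigma_q\le s-1$.

Finally, \eqref{P1}, \eqref{H'} and \eqref{dec2} show that $\|\Gamma\|_{L^2(\R_+;L^\infty)}\le C_0$. Thus $\partial_z(\Gamma b)=2\Gamma\partial_zb$ is bounded in $L^1(\R_+;L^2)$. When $\nu=1$, we have $\|v^r/r\|_\infty\le C_0$ for all $t\ge0$, so \eqref{vort} propagates the $L^2$ norm of $\omega$.
\end{proof}

\subsection{Uniqueness and stability}

Let $(v_1,b_1)$ and $(v_2,b_2)$ be two solutions on $[0,T]$, with $\nabla b_1\in L^1_TL^\infty$. We assume that both velocities lie in $L^\infty_TW^{1,\infty}$, or that both vorticities lie in $L^\infty_T(L^2\cap L^\infty)$. The differences $\bar v=v_2-v_1$ and $\bar b=b_2-b_1$ solve
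\begin{align*}
\partial_t\bar v+v_2\cdot\nabla\bar v+\nabla\bar\Pi&=-\bar v\cdot\nabla v_1+b_2\cdot\nabla\bar b+\bar b\cdot\nabla b_1,\\
\partial_t\bar b+v_2\cdot\nabla\bar b-\Delta\bar b&=-\bar v\cdot\nabla b_1+b_2\cdot\nabla\bar v+\bar b\cdot\nabla v_1 .
\end{align*}
Here $\bar v\in L^\infty_T(L^2\cap L^3)$ and $\partial_t\bar v\in L^1_T(L^2+L^{3/2})$, while $\bar b\in L^2_TH^1$ and $\partial_t\bar b\in L^2_TH^{-1}$. So the energy estimate is justified. The two terms containing $b_2$ cancel, and $D=\|\bar v\|_2^2+\|\bar b\|_2^2$ satisfies
\begin{equation}\label{stab}
D'\le2\int|\nabla v_1|\big(|\bar v|^2+|\bar b|^2\big)dx+2\|\nabla b_1\|_\infty D .
\end{equation}
In the Lipschitz case, Gronwall's lemma gives $D(t)\le C_TD(0)$.

In the other case we follow Yudovich \cite{Yu}. For $3\le a<\infty$ we have $\|\nabla v_1\|_a\le C_Ta$ and $\|f\|^2_{2a/(a-1)}\le\|f\|_2^{2-3/a}\|f\|_6^{3/a}$. Set
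\[
\varepsilon=\frac3{2a},\qquad h=1+\|\bar v\|_6+\|\bar b\|_6\in L^2(0,T),\qquad\widetilde D=D\exp\Big(-2\int_0^t\|\nabla b_1\|_\infty d\tau\Big).
\]
Then \eqref{stab} gives $\widetilde D'\le C_T\varepsilon^{-1}h\widetilde D^{1-\varepsilon}$, and therefore
\begin{equation}\label{yud}
\widetilde D(t)\le\big(\widetilde D(\tau)^\varepsilon+C_T(t-\tau)^{1/2}\big)^{1/\varepsilon}\qquad(0\le\tau\le t\le T).
\end{equation}
We apply this on successive intervals where $C_T(t-\tau)^{1/2}\le1/2$, and let $\varepsilon\to0$. It follows that $\sup_{[0,T]}D$ vanishes if $D(0)=0$, and tends to zero with $D(0)$, uniformly on families of solutions obeying the same bounds.

\subsection{Existence}

Consider the data $(S_Nv_0,S_Nb_0)$. They are axisymmetric and lie in $H^\infty\cap\bigcap_kB^k_{p,1}$. By Lemma \ref{lem:lift}(i), the associated functions $\Omega$ and $\Gamma$ are $S_N^*\Omega_0$ and $S_N^*\Gamma_0$. By Lemma \ref{lem:lift}(ii) and interpolation, all the norms in the hypotheses are bounded uniformly in $N$.

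The corresponding smooth solutions are global and satisfy the estimates of Section 4 and Proposition \ref{prop:lip} uniformly. In particular, their magnetic fields are bounded in $L^1_TW^{1,\infty}$. By the previous subsection they form a Cauchy sequence in $\mathcal C([0,T];L^2)$ for every $T$. The limit is an axisymmetric solution of \eqref{MHD}. It inherits all the bounds by lower semicontinuity, and it is unique in the stated classes.

Each block $\Delta_jv$ and $\Delta_jw$ is continuous in time with values in $L^p$. The bounds in $\tL^\infty_TB^s_{p,\kappa}$ and $L^\infty_TB^{\sigma_q+1/2}_{p,\infty}$ then give the continuity statements. This proves Theorems \ref{thm:bes} and \ref{thm:yud}. Theorem \ref{thm:time} follows from Propositions \ref{prop:en}--\ref{prop:om}. \qed

\section{Sobolev regularities}

This section contains the proof of Theorem \ref{thm:sob}. We keep the notation \eqref{w}.

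\subsection{Existence in the range \eqref{range}}

We apply Theorem \ref{thm:bes} with $p=\kappa=n=2$ and $\nu=1$. By \eqref{hardy}, $|\Omega_0|\le|\nabla\omega_0|$ and $|\Gamma_0|\le|\nabla b_0|$. Since $H^{s-2}\hookrightarrow L^{3,1}$, we have $\Omega_0\in L^{3,1}$.

If $s<9/2$, define $q\in(3,\infty)$ by $3/q=(9-2s)/4$. Then $\sigma_q=(2s+1)/4\le\sigma$ and $\sigma_q-1=3/2-3/q$, so $\Gamma_0\in L^{q,2}$ by \eqref{emb}. If $s\ge9/2$, then $\sigma>5/2$ and $\Gamma_0\in L^\infty$; we take $q=\infty$. In both cases we obtain a unique global solution with $v\in\mathcal C_TH^s\cap\tL^\infty_TH^s$ and $b\in L^\infty_TH^{\sigma_q}$, where $3/2<\sigma_q\le\sigma$.

It remains to propagate the $H^\sigma$ regularity of $b$. We claim that
\begin{equation}\label{Fa}
b\in L^\infty_TH^a,\quad\tfrac32<a\le s+1\quad\Longrightarrow\quad F\in L^\infty_TH^{a-1}.
\end{equation}
For $a\le s$ we use the divergence form of $F$ and the algebra $H^a$. For $a>s$ we use $F=\Gamma\,e_z\times v-v\cdot\nabla b$, \eqref{hardy} and the algebra $H^{a-1}$.

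By \eqref{heat2}, the conclusion of \eqref{Fa} implies $w\in L^\infty_TH^{a+1/2}$. After finitely many steps we reach $w\in L^\infty_TH^{\min\{\sigma,s+1\}+1/2}$. If $\sigma>s+1$, then $\Gamma$ and $\nabla b$ lie in $L^\infty_TH^a$ for some $a>s$, hence in $\tL^\infty_TH^s$. So $F\in\tL^\infty_TH^s$ and $w\in\tL^\infty_TH^{s+2}$. In all cases $w\in\tL^\infty_TH^\sigma\cap\mathcal C_TL^2$, and therefore $b\in\mathcal C_TH^\sigma$.

\subsection{Loss of regularity of the velocity}

Let $\sigma_*(s)=\max\{s-2,(2s+1)/4\}$. Assume that $\sigma<\sigma_*(s)$ or $(s,\sigma)=(9/2,5/2)$. We shall find a datum $(0,b_0)$ for which no solution has $v\in L^\infty_TH^s$. For this purpose we may increase $\sigma$, provided that the assumption remains true. We can thus suppose that $\sigma>3/2$ and that $(s',\sigma)$ satisfies \eqref{range} for some $s'$ with $\max\{5/2,s-1\}<s'<s$ and $\sigma\le s'$.

Let $X$ be the space of real functions $f(|y|,z)$ in $H^\sigma(\R^5)$. For $\Gamma_0\in X$, the field $b_0=\Gamma_0x^\perp$ lies in $H^\sigma$ by Lemma \ref{lem:lift}. Let $(v,b)\in\mathcal C(\R_+;H^{s'}\times H^\sigma)$ be the solution with datum $(0,b_0)$. By uniqueness, it is the only candidate for a solution with $v\in L^\infty_TH^s$. With $t_j=4^{-j}$, $j\ge0$, define bounded symmetric bilinear maps $Q_j:X\times X\to L^2(\R^5)$ by
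\[
Q_j(f,g)=2^{j(s-1)}\int_0^{t_j}\Delta_j^*\partial_z\big(e^{t\cL}f\,e^{t\cL}g\big)\,dt .
\]

\begin{lemma}\label{lem:Q}
If $v\in L^\infty_TH^s$ for some $T>0$, then $\sup_j\|Q_j(\Gamma_0,\Gamma_0)\|_{L^2(\R^5)}<\infty$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on the solution. Since $\omega_0=0$,
\begin{equation}\label{expand}
\omega(t_j)=-\int_0^{t_j}\curl\dv(v\otimes v)\,dt-\int_0^{t_j}(\partial_z\Gamma^2)\,x^\perp dt .
\end{equation}
By assumption $\|\Delta_j\omega(t_j)\|_2\le C2^{j(1-s)}$ for large $j$. As $v\otimes v$ is bounded in $H^{s'}$, the $j$-th block of the first integral has $L^2$ norm at most $Ct_j2^{j(2-s')}\le C2^{j(1-s)}$.

It remains to replace $\Gamma$ by $\Gamma_L=e^{t\cL}\Gamma_0$ in the second integral. Condition \eqref{range} for $(s',\sigma)$ gives $s'\le2\sigma+2-\max\{\sigma,5/2\}$. Since $s<s'+1$ and $\sigma>3/2$, we can choose $a$ with
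\[
\max\{\sigma,5/2\}<a<\sigma+1,\qquad2\sigma+3-a\ge s .
\]
By \eqref{Fa}, $F$ is bounded in $H^{\sigma-1}$. So \eqref{heat2} and Lemma \ref{lem:lift} give, for $t\le1$,
\[
\|\Gamma_L(t)\|_{H^a(\R^5)}\le Ct^{-\frac{a-\sigma}2},\qquad\|(\Gamma-\Gamma_L)(t)\|_{H^a(\R^5)}\le Ct^{\frac12-\frac{a-\sigma}2}.
\]
Since $H^a(\R^5)$ is an algebra, we deduce
\[
\int_0^{t_j}\big\|\Delta_j^*\partial_z(\Gamma^2-\Gamma_L^2)\big\|_{L^2(\R^5)}dt\le C2^{j(1-a)}t_j^{\frac32-a+\sigma}=C2^{j(1-(2\sigma+3-a))}\le C2^{j(1-s)}.
\]
The lemma follows from \eqref{expand} and Lemma \ref{lem:lift}(i).
\end{proof}

We now show that the norms $\|Q_j\|$ are unbounded. Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and define $f,g\in X$ and $I_j$ by
\[
\widehat f=\mathbf 1_{\{|\xi|\le2^{j+2}\}},\qquad\widehat g=\langle\xi\rangle^{-2\sigma}\mathbf 1_{\{|\xi|\le2^j\}},\qquad I_j=\int_{\{\xi\in\R^5:\,|\xi|\le2^j\}}\langle\xi\rangle^{-2\sigma}d\xi .
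\]
Then $\|f\|_X\le C2^{j(\sigma+5/2)}$ and $\|g\|_X\le CI_j^{1/2}$. Both Fourier transforms are non-negative. Hence, for $t\le t_j$, the Fourier transform of $e^{t\cL}f\,e^{t\cL}g$ is at least $cI_j$ on $\{|\xi|\le\frac832^j\}$. By Plancherel's theorem, $\|Q_j(f,g)\|_{L^2(\R^5)}\ge c2^{j(s-2+5/2)}I_j$. Therefore
\[
\|Q_j\|\ge c\,2^{j(s-2-\sigma)}I_j^{1/2}\ge c
\begin{cases}
2^{j(s+1/2-2\sigma)}&\text{if }\sigma<5/2,\\
2^{j(s-9/2)}\sqrt j&\text{if }\sigma=5/2,\\
2^{j(s-2-\sigma)}&\text{if }\sigma>5/2 .
\end{cases}
\]
Under our assumption on $(s,\sigma)$, the right-hand side tends to infinity.

The sets $A_N=\{f\in X:\sup_j\|Q_j(f,f)\|_{L^2(\R^5)}\le N\}$ are closed. If one of them contained a ball centered at $f$, the identity
\[
2Q_j(h,h)=Q_j(f+h,f+h)+Q_j(f-h,f-h)-2Q_j(f,f)
\]
and polarization would bound $\|Q_j\|$ uniformly. So they have empty interior. By Baire's theorem and Lemma \ref{lem:Q}, for a dense $G_\delta$ set of $\Gamma_0\in X$ the velocity does not belong to $L^\infty_TH^s$ for any $T>0$.

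\subsection{Loss of regularity of the magnetic field}

Finally, let $\sigma>s+2$. Choose a smooth, compactly supported $\Gamma_0(r,z)$ equal to $z$ on the unit ball. Choose $v_0\in H^s$ as in \eqref{form}, supported in a compact subset of the unit ball that avoids the axis, such that $v_0^z\notin H^a$ for all $a>s$. Such a field is obtained from a suitable stream function in $H^{s+1}(\R^2)$. Then
\[
F(0)=-(v_0\cdot\nabla\Gamma_0)\,x^\perp=-v_0^zx^\perp\notin H^a\qquad\text{for all }a>s .
\]
The unique solution with Lipschitz velocity lies in $\mathcal C(\R_+;H^s\times H^{s+2})$. By the equations, $\partial_tv$ and $\partial_tb$ are locally bounded in $H^{s-1}$ and $H^s$ respectively. So \eqref{alg} and \eqref{hardy} give $\|F(t)-F(0)\|_{H^{s-1}}\le Ct$ for $t\le1$. From \eqref{w} and Plancherel's theorem,
\[
\|\Delta_jw(t_j)\|_2\ge c\,4^{-j}\|\Delta_jF(0)\|_2-Ct_j^2\,2^{-j(s-1)}.
\]
If $b$ belonged to $L^\infty_TH^\sigma$, so would $w$. We would then have $\|\Delta_jF(0)\|_2\le C2^{-j\min\{\sigma-2,\,s+1\}}$ for large $j$. This puts $F(0)$ in $H^a$ for some $a>s$, a contradiction. The proof of Theorem \ref{thm:sob} is complete. \qed

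\appendix
\section{Appendix}

We first prove the product law used for the Lorentz force.

\begin{proposition}\label{prop:prod}
Let $b=\Gamma x^\perp\in H^\infty$ and $1\le p\le\infty$. Then, for all $j\ge-1$,
\[
\|\Delta_j(\Gamma b)\|_p\le C\|\Gamma\|_\infty\sum_{k\ge j-3}\|\Delta_kb\|_p .
\]
\end{proposition}

\begin{proof}
In $\R^5$ we have the telescoping sum $\Gamma^2=\sum_{k\ge-1}(S^*_{k+1}\Gamma+S^*_k\Gamma)\,\Delta_k^*\Gamma$. Its $k$-th term is annihilated by $\Delta_j^*$ when $k<j-3$. Multiplying by $x^\perp$ and using Lemma \ref{lem:lift}(i), we get
\[
\Delta_j(\Gamma b)=\sum_{k\ge j-3}\Delta_j\big((S^*_{k+1}\Gamma+S^*_k\Gamma)\,\Delta_kb\big).
\]
We conclude with $\|S_k^*\Gamma\|_\infty\le C\|\Gamma\|_\infty$.
\end{proof}

The second estimate is a form of the logarithmic estimate of \cite{Vi,AHK}. We include a short proof.

\begin{proposition}\label{prop:vishik}
Let $v$ be a smooth velocity as in \eqref{form}, and let $u=v^r/r$. Let $\zeta$ solve $\partial_t\zeta+v\cdot\nabla\zeta=u\zeta$, with smooth datum $\zeta_0=f_0(r,z)x^\perp$. Set $A=\int_0^t\|u\|_\infty d\tau$ and $V=\int_0^t\|v\|_{W^{1,\infty}}d\tau$. Then
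\[
\|\zeta(t)\|_{B^0_{\infty,1}}\le Ce^A(1+V)\|\zeta_0\|_{B^0_{\infty,1}}.
\]
\end{proposition}

\begin{proof}
The solution is $\zeta=fx^\perp$, where $f$ is transported by $v$. In particular $\dv\zeta=0$ and $u\zeta=\zeta\cdot\nabla v$. We have three bounds:
\begin{gather*}
\|\zeta(t)\|_\infty\le e^A\|\zeta_0\|_\infty,\qquad\|\nabla\zeta(t)\|_\infty\le Ce^{CV}\|\nabla\zeta_0\|_\infty,\\
\|\zeta(t)\|_{B^{-1/2}_{\infty,\infty}}\le Ce^{CV}\|\zeta_0\|_{B^{-1/2}_{\infty,\infty}}.
\end{gather*}
The first is the maximum principle. For the second, \eqref{hardy} applied to $ux^\perp=e_z\times v$ and to $\zeta$ gives $|\nabla(u\zeta)|\le C|\nabla v||\nabla\zeta|$, and we differentiate the equation. For the third, Bony's decomposition
\[
\zeta\cdot\nabla v=\sum_i\big(T_{\zeta^i}\partial_iv+T_{\partial_iv}\zeta^i+\partial_iR(\zeta^i,v)\big)
\]
shows that $\|\zeta\cdot\nabla v\|_{B^{-1/2}_{\infty,\infty}}\le C\|v\|_{W^{1,\infty}}\|\zeta\|_{B^{-1/2}_{\infty,\infty}}$, and we apply \eqref{transp}.

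Let $\zeta_j$ be the solution with datum $\Delta_j\zeta_0$. This datum has the same form as $\zeta_0$ by Lemma \ref{lem:lift}(i). The three bounds and Bernstein's inequality give
\[
\|\Delta_k\zeta_j(t)\|_\infty\le C\min\big\{e^A,\,2^{-|j-k|/2}e^{CV}\big\}\|\Delta_j\zeta_0\|_\infty .
\]
The sum of the minimum over $k$ is at most $Ce^A(1+V)$. Summing over $j$ completes the proof.
\end{proof}

\end{document}
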